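\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}
\title[Hypoellipticity without sums of squares]{Hypoellipticity in the
infinitely degenerate regime without sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35H10, 35J70, 35B65.}
\keywords{hypoellipticity, infinite degeneracy, Grushin operators, Koike
condition, energy estimates.}

\begin{abstract}
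Korobenko and Sawyer proved that a Koike type condition implies
hypoellipticity for a class of divergence form operators whose matrix is
comparable to a diagonal Grushin matrix, and that the condition is necessary
for diagonal matrices with monotone entries. We give a short self-contained
proof of both assertions. Sufficiency comes from one weighted energy estimate,
which uses neither sums of squares nor pseudodifferential operators other than
Fourier multipliers. Necessity comes from the energy estimate for the logarithm
of a positive solution. The proof shows that the subordinaticity hypothesis,
the differential inequalities on the entries, and the diagonality assumption in
the converse can all be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator $L$ is \emph{hypoelliptic} if every distribution $u$ is smooth on
each open set where $Lu$ is smooth. For sums of squares of smooth vector
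fields, the bracket condition of H\"{o}rmander \cite{Ho} is sufficient. It is
not necessary: Fedi\u{\i} \cite{Fe} showed that
$\partial_x^2+f(x)^2\partial_y^2$ is hypoelliptic for every smooth $f$ that is
positive off the origin, however fast $f$ vanishes there.

With a third variable the rate of vanishing matters. For $f$ even and
nondecreasing on $[0,\infty)$, Kusuoka and Stroock \cite{KuStr} found that
$\partial_x^2+\partial_y^2+f(x)^2\partial_z^2$ is hypoelliptic exactly when
$x\ln f(x)\to0$ as $x\to0$. Morimoto \cite{Mor1,Mor2} replaced their
probabilistic arguments by analytic ones. Hoshiro \cite{Hos} allowed two
degenerate coefficients, and Koike \cite{Koi} found the sharp condition for
that case. General criteria based on logarithmic estimates are due to Morimoto
\cite{Mor2}, Suzuki \cite{Suz}, Wakabayashi and Suzuki \cite{WaSu}, and Christ
\cite{Chr}. Operators $L_1+g(x)L_2$ that need not be sums of squares were
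treated by Kohn \cite{Koh}, by Korobenko and Rios \cite{KoRi}, and by Akhunov,
Korobenko and Rios \cite{AkKoRi}.

Korobenko and Sawyer \cite{KoSa3} extended Koike's theorem to operators
$\nabla^{\tr}A\nabla+D$ in which $A$ is only \emph{comparable} to a diagonal
matrix. Using their papers \cite{KoSa1,KoSa2}, they write $A$ as a sum of
squares of $C^{2,\delta}$ vector fields plus a quasiconformal block. They then
extend Christ's theorem to such fields with a calculus of rough symbols, and
gain regularity by a bootstrap. Our purpose is to prove their theorem by
working directly with the quadratic form of $A$. There are three ingredients.

\begin{enumerate}
\item Christ conjugates $L$ by an operator of variable order, with a symbol
like $|\zeta|^{s-\phi}$; see also Kajitani and Wakabayashi \cite{KaWa}. We
treat one frequency scale $\tau^2$ at a time, and use instead the
\emph{function} $\tau^{-\phi}$ followed by a \emph{Fourier multiplier} peaked
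at that scale. Both factors have explicit inverses. The multiplier is also
smoothing, so that no mollification or bootstrap is needed. The first
conjugation is the one used in Agmon's estimates \cite{Agm}, and our $\phi$ has
the same shape as in \cite{Chr,AkKoRi}.

\item In the real part of the energy identity, the first order error made by
commuting the multiplier with $A$ cancels, as it does in the IMS localization
formula \cite{CFKS}. For this reason $A$ need not be factored, and no
hypothesis on its derivatives is required.

\item For the converse, earlier proofs \cite{Mor1,Hos,KoSa3} separate variables
and solve an eigenvalue problem. We keep their use of the closed graph theorem,
but apply it to a positive solution with a thin source, which we bound from
below with Moser's logarithmic estimate \cite{Mos}. This argument is unaffected
when $A$ is replaced by a comparable matrix.
\end{enumerate}

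Koike's condition enters the sufficiency proof through Hardy's inequality, as
in \cite{KoSa3}. Our Theorem \ref{criterion} is of the same kind as the general
criteria cited above, and it may well be deducible from some of them; the point
here is the brevity of its proof. Apart from basic Fourier and functional
analysis, the only result we use without proof is interior regularity for
elliptic operators with smooth coefficients.

We close the introduction with some terminology. Fix $1\le m<n$. Points of
$\R^n$ are written $z=(x,y)\in\R^m\times\R^{n-m}$, with dual variable
$\zeta=(\xi,\eta)$, and $\partial_k=\partial/\partial z_k$.

\begin{definition}
Symmetric matrix functions $A$ and $B$ are \emph{comparable}, written
$A\sim B$, if
$C^{-1}\zeta^{\tr}B\zeta\le\zeta^{\tr}A\zeta\le C\zeta^{\tr}B\zeta$ for some
constant $C$ and all $\zeta\in\R^n$. A function $g\ge0$ on $\R^m$ is
\emph{elliptical} if $g(x)>0$ for $x\neq0$. It is \emph{essentially monotone}
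if $g(x')\le Cg(x)$ whenever $|x'|\le|x|$ and $|x|$ is small. The \emph{Koike
functional} of a continuous $g$ is
\begin{equation*}
\mu(r,g)=\max_{|x|\le r}\,g(x)(r-|x|).
\end{equation*}
\end{definition}

\section{Statement of the hypoellipticity theorems}

Throughout the paper $A=(a_{jk})$ is a smooth real symmetric matrix function on
$\R^n$, $D$ is a smooth real function, and
\begin{equation}\label{L}
L=\nabla^{\tr}A\nabla+D=\sum_{j,k=1}^n\partial_ja_{jk}\partial_k+D,
\qquad Q(w)=\int\nabla\overline{w}\cdot A\nabla w\,dz .
\end{equation}

\begin{theorem}\label{main}
Let $L$ be given by (\ref{L}), and suppose that
\begin{equation}\label{grushin}
A(x,y)\sim\operatorname{diag}\bigl(\mathbb{I}_m,\lambda_{m+1}(x),\dots,\lambda_n(x)\bigr),
\end{equation}
where the $\lambda_k$ are continuous and elliptical. Set
$\lambda=\min_k\lambda_k$ and $\Lambda=\max_k\lambda_k$.
\begin{enumerate}
\item The operator $L$ is hypoelliptic if
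\begin{equation}\label{koike}
\lim_{x\to0}\mu\bigl(|x|,\sqrt{\Lambda}\bigr)\ln\lambda(x)=0.
\end{equation}
\item Conversely, if $L$ is hypoelliptic and each $\lambda_k$ is essentially
monotone, then (\ref{koike}) holds.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{KoSa3}, the first one
stated in Section 2 there. That theorem assumes in addition that $A$ is
subordinate, that its entries obey certain differential inequalities, and that
$\lambda_p\approx\dots\approx\lambda_n$ for some $p>m$. It takes the maximum
and minimum over $m<k\le p$ only. This makes no difference, since
$\mu(r,\sqrt\Lambda)=O(r)$, and so (\ref{koike}) is unchanged when $\lambda$
and $\Lambda$ are replaced by comparable functions. The converse in
\cite{KoSa3} concerns diagonal $A$ with monotone entries, where monotone means
nondecreasing in $|x|$ (see Subsections 4.2 and 6.1 there). In that case each
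$\lambda_k\approx a_{kk}$ is essentially monotone.
\end{remark}

Part (1) will be deduced from the following local criterion.

\begin{theorem}\label{criterion}
Let $L$ be given by (\ref{L}), with $A-\mathbb{I}_n$ and $D$ compactly
supported. Let $\lambda$ and $\Lambda$ be bounded continuous elliptical
functions on $\R^m$.
\begin{enumerate}
\item Suppose that
\begin{align}
|\xi|^2+\lambda(x)|\eta|^2&\le C\zeta^{\tr}A(z)\zeta
&&\text{for all }z,\zeta\in\R^n,\label{lower}\\
a_{kk}(z)&\le C\Lambda(x)&&\text{for $k>m$ and $z$ near the origin.}\label{upper}
\end{align}
\item Suppose also that for all large $\tau$ and all $\varphi\in H^1(\R^m)$,
\begin{equation}\label{superlog}
\int\bigl(1+\Lambda\ln^2\tau\bigr)|\varphi|^2dx
\le\varepsilon(\tau)\int\bigl(|\nabla\varphi|^2+\tau^2\lambda|\varphi|^2\bigr)dx,
\end{equation}
where $\varepsilon(\tau)\to0$ as $\tau\to\infty$.
\end{enumerate}
If $u\in\mathcal{E}'(\R^n)$ and $Lu$ is smooth near the origin, then $u$ is
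smooth near the origin.
\end{theorem}

\subsection{Summary of the steps}

\begin{enumerate}
\item We set $w=M(\tau^{-\phi}u)$. The weight $\phi$ vanishes near the origin
and is large where $Lu$ is singular, and the multiplier $M$ is peaked at
frequency $\tau^2$.
\item We bound $Q(w)$ by the data and an error $N(w)$ (Lemma \ref{energy}).
\item Conversely, (\ref{superlog}) bounds $N(w)$ by a small multiple of $Q(w)$
and the frequencies of $w$ below $\tau$ (Lemma \ref{coercive}). The multiplier
suppresses these frequencies by a large power of $\tau$, and Theorem
\ref{criterion} follows.
\item In Section \ref{sec:main} we derive (\ref{superlog}) from (\ref{koike}),
and then prove the converse by an independent argument.
\end{enumerate}

\section{An elementary variant of the criteria of Morimoto and Christ}

In this section the hypotheses of Theorem \ref{criterion} are in force, $\tau$
is a large parameter, and $t=\ln\tau$. Constants implied by $\lesssim$ and
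$O(\cdot)$ do not depend on $\tau$ or on the function denoted $w$.

\subsection{Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\R^n)$, and $\|\cdot\|_s$ for the norm of $H^s$. With
$\jb{\zeta}=(1+|\zeta|^2)^{1/2}$, Peetre's inequality reads
$\jb{\zeta+h}\le2\jb{\zeta}\jb{h}$. The symbol $\cO^{-j}$ stands for an
operator that is bounded from $H^s$ to $H^{s+j}$ for every real $s$, uniformly
in $\tau$.

\subsubsection{The multiplier}

Fix a positive integer $K$, and let $M$ be the Fourier multiplier with symbol
\begin{equation*}
M(\zeta)=\left(\frac{\jb{\zeta}}{\tau^2}+\frac{\tau^2}{\jb{\zeta}}\right)^{-K}.
\end{equation*}
Clearly
\begin{equation}\label{Mbounds}
M(\zeta)\le\tau^{-2K}\jb{\zeta}^{K},\qquad
M(\zeta)\le\tau^{2K}\jb{\zeta}^{-K},\qquad
M(\zeta)\ge3^{-K}\ \text{ if }\tau^2\le\jb{\zeta}\le2\tau^2 .
\end{equation}
Put $G(\zeta)=\ln M(\zeta)=-K\ln\bigl(2\cosh(\ln\jb{\zeta}-2t)\bigr)$. The
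first two derivatives of $\ln\cosh$ are bounded by $1$, so
\begin{equation}\label{Gbounds}
|\nabla G|\lesssim\jb{\zeta}^{-1},\qquad|\nabla^2G|\lesssim\jb{\zeta}^{-2},\qquad
|G(\zeta+h)-G(\zeta)|\le K\ln(2\jb{h}).
\end{equation}
In particular, the multipliers $T_k$ with symbols
$-i\,\partial G/\partial\zeta_k$ are $\cO^{-1}$.

\begin{lemma}\label{conj}
Let $a$ be real, smooth, and constant outside a compact set. Then
$a^M\equiv MaM^{-1}$ satisfies
\begin{gather}
a^M=a+\sum_k(\partial_ka)T_k+\cO^{-2}=a+\cO^{-1},\label{first}\\
\tfrac12\bigl(a^M+(a^M)^*\bigr)=a+\cO^{-2}.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $a\in C_c^\infty$. The Fourier transform of
$M^{\pm1}aM^{\mp1}w$ at a point $\zeta'$ is
\begin{equation*}
(2\pi)^{-n}\int\widehat a(h)\,e^{\pm(G(\zeta+h)-G(\zeta))}\,\widehat w(\zeta)\,d\zeta,
\qquad h=\zeta'-\zeta .
\end{equation*}
By Taylor's formula in $h$, (\ref{Gbounds}), and Peetre's inequality,
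\begin{equation*}
e^{\pm(G(\zeta+h)-G(\zeta))}=1\pm h\cdot\nabla G(\zeta)
+O\bigl(\jb{h}^{K+4}\jb{\zeta}^{-2}\bigr).
\end{equation*}
The first two terms produce the operator $a\pm\sum_k(\partial_ka)T_k$. Since
$\widehat a$ decreases rapidly, the last term produces an $\cO^{-2}$, by the
inequalities of Peetre and Young. The upper sign gives (\ref{first}). As
$(a^M)^*=M^{-1}aM$, averaging over the two signs gives (\ref{second}).
\end{proof}

\subsubsection{The error terms}

The errors in the energy estimate will be controlled by
\begin{equation*}
N(w)=\|w\|^2+t^2\|\sqrt{\Lambda}\,w\|^2+t^2\|w\|_{-1}^2 .
\end{equation*}
Let $\Pi$ be the projection onto the frequencies $|\xi|\le\tau$,
$|\eta|\le\tau$.

\begin{lemma}\label{coercive}
For $w\in H^1(\R^n)$,
\begin{equation*}
N(w)\lesssim\bigl(\varepsilon(\tau)+t^2\tau^{-2}\bigr)Q(w)+t^2\|\Pi w\|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Write $w=w_1+w_2+\Pi w$, where $w_1$ has frequencies in $|\eta|>\tau$, and
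$w_2$ in $|\eta|\le\tau<|\xi|$. Apply (\ref{superlog}) to the partial Fourier
transform of $w$ in $y$, and integrate over $|\eta|>\tau$. Since
$t\|w_1\|_{-1}\le\|w_1\|$, we obtain from (\ref{lower}) that
\begin{equation*}
N(w_1)\lesssim\varepsilon(\tau)\bigl(\|\nabla_xw\|^2+\|\sqrt\lambda\,\nabla_yw\|^2\bigr)
\lesssim\varepsilon(\tau)Q(w).
\end{equation*}
For the other two pieces use $N(\cdot)\lesssim t^2\|\cdot\|^2$, together with
$\|w_2\|^2\le\tau^{-2}\|\nabla_xw\|^2\lesssim\tau^{-2}Q(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

Let $f=Lu$. Choose $\delta>0$ so that $f$ is smooth and (\ref{upper}) holds in
a neighbourhood of $Z=\{|x|\le2\delta,\ |y|\le2\delta\}$. Take
$\theta\in C_c^\infty((-2,2))$ with $0\le\theta\le1$ and $\theta=1$ on
$[-1,1]$, and define
\begin{equation*}
\phi(x,y)=4K\bigl(1-\theta(|x|/\delta)\,\theta(|y|/\delta)\bigr),\qquad
b=A\nabla\phi,\qquad q=\nabla\phi\cdot A\nabla\phi .
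\end{equation*}
Then $\phi\ge0$ everywhere, $\phi=4K$ outside $Z$, and $\phi=0$ on
$W=\{|x|<\delta,\ |y|<\delta\}$.

\begin{lemma}\label{weight}
We have $q\lesssim\Lambda$, and $|\nabla b_j|^2\lesssim\Lambda$ for $j>m$.
\end{lemma}

\begin{proof}
Both $b$ and $q$ are supported in $Z$, and $\Lambda$ is bounded below on
$Z\cap\{|x|\ge\delta\}$. For $|x|<\delta$ we have $\nabla_x\phi=0$, so there
$q$ and the $b_j$ with $j>m$ involve only entries $a_{jk}$ with $j,k>m$. It is
thus enough to show that $|a_{jk}|+|\nabla a_{jk}|^2\lesssim\Lambda$ on $Z$ for
these entries.

The functions $\alpha_\pm=a_{jj}+a_{kk}\pm2a_{jk}$ are nonnegative on $\R^n$
and have bounded second derivatives. Minimizing over $h$ in
$0\le\alpha_\pm(z)+h\cdot\nabla\alpha_\pm(z)+C|h|^2$ gives the classical
inequality $|\nabla\alpha_\pm|^2\lesssim\alpha_\pm$ (see \cite{Gla}). Now
$\alpha_++\alpha_-\lesssim\Lambda$ on $Z$ by (\ref{upper}), and
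$4a_{jk}=\alpha_+-\alpha_-$.
\end{proof}

Direct differentiation shows that
\begin{equation*}
L_t\equiv e^{-t\phi}Le^{t\phi}=\nabla^{\tr}A\nabla+tX+t^2q+D,\qquad
X=2b\cdot\nabla+\operatorname{div}b .
\end{equation*}
The next lemma is the main estimate.

\begin{lemma}\label{energy}
If $w\in H^2(\R^n)$ and $F=ML_tM^{-1}w$, then $Q(w)\lesssim\|F\|^2+N(w)$.
\end{lemma}

\begin{proof}
Since $M$ commutes with derivatives, conjugation by $M$ replaces each
coefficient $a$ by $a^M$. Pairing $F$ with $w$ gives
\begin{equation*}
\RE\sum_{j,k}(a_{jk}^M\partial_kw,\partial_jw)
=\RE\Bigl[-(F,w)+t(MXM^{-1}w,w)+t^2(q^Mw,w)+(D^Mw,w)\Bigr].
\end{equation*}
By the symmetry of $A$ and (\ref{second}), the left side is
$Q(w)+O(\|w\|^2)$. By Lemmas \ref{conj} and \ref{weight},
\begin{equation*}
t^2\RE(q^Mw,w)+\RE(D^Mw,w)=t^2(qw,w)+O\bigl(t^2\|w\|_{-1}^2+\|w\|^2\bigr)=O(N(w)).
\end{equation*}
For the remaining term, (\ref{first}) yields
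\begin{equation*}
MXM^{-1}=X+2\sum_{j,k}(\partial_kb_j)T_k\partial_j+\cO^{-1}.
\end{equation*}
Here $\RE(Xw,w)=0$ because $X$ is skew symmetric, and the $\cO^{-1}$
contributes $O(t\|w\|_{-1}\|w\|)=O(N(w))$. If $j>m$, then Lemma \ref{weight}
gives
\begin{equation*}
t\bigl|\bigl(T_k\partial_jw,(\partial_kb_j)w\bigr)\bigr|
\lesssim t\|w\|\,\|\sqrt\Lambda\,w\|\le N(w).
\end{equation*}
If $j\le m$, then $\|\partial_jw\|^2\lesssim Q(w)$ by (\ref{lower}). As
$(\partial_kb_j)T_k$ maps $L^2$ to $H^1$,
\begin{equation*}
t\bigl|\bigl((\partial_kb_j)T_k\partial_jw,w\bigr)\bigr|
\lesssim t\|\partial_jw\|\,\|w\|_{-1}\lesssim Q(w)^{1/2}N(w)^{1/2}.
\end{equation*}
Altogether $Q(w)\lesssim\|F\|\,\|w\|+N(w)+Q(w)^{1/2}N(w)^{1/2}$, which implies
the lemma.
\end{proof}

We can now finish the proof. Fix an integer $s\ge2$ with $u\in H^{2-s}$, so
that $f\in H^{-s}$, and take any $K\ge s$. Set
\begin{equation*}
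w=M(e^{-t\phi}u),\qquad F=ML_tM^{-1}w=M(e^{-t\phi}f).
\end{equation*}
By the second bound in (\ref{Mbounds}), $w\in H^2$ for each $\tau$. Insert
Lemma \ref{energy} in Lemma \ref{coercive}. For large $\tau$ the finite
quantity $N(w)$ can be absorbed on the left, and we get
\begin{equation}\label{absorbed}
\|w\|\lesssim\|F\|+t\|\Pi w\| .
\end{equation}

Because $\phi\ge0$, the derivatives of $e^{-t\phi}$ of order at most $k$ are
$O(t^k)$. Hence multiplication by $e^{-t\phi}$ has norm $O(t^k)$ on $H^k$ and,
by duality, on $H^{-k}$. Write $f=f_1+f_2$, where $f_1\in C_c^\infty$ and
$f_2\in H^{-s}$ vanishes near $Z$. Then $e^{-t\phi}f_2=\tau^{-4K}f_2$, and
(\ref{Mbounds}) gives
\begin{align*}
\|F\|&\le\tau^{-2K}\|e^{-t\phi}f_1\|_K+\tau^{2K}\tau^{-4K}\|f_2\|_{-K}
\lesssim t^K\tau^{-2K},\\
\|\Pi w\|&\le\tau^{-2K}(2\tau)^{K+s}\|e^{-t\phi}u\|_{-s}\lesssim t^s\tau^{s-K}.
\end{align*}
Thus $\|w\|\lesssim\tau^{s+1-K}$ by (\ref{absorbed}).

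Finally let $\chi\in C_c^\infty(W)$ be real. Since $\phi=0$ on $W$, we have
$M(\chi u)=\chi^Mw$. By the third bound in (\ref{Mbounds}) and by
(\ref{first}),
\begin{equation*}
\int_{\tau^2\le\jb{\zeta}\le2\tau^2}|\widehat{\chi u}|^2d\zeta
\lesssim\|\chi^Mw\|^2\lesssim\|w\|^2\lesssim\tau^{2(s+1-K)}
\end{equation*}
for all large $\tau$. Summing over $\tau^2=2^j$ shows that $\chi u\in H^\sigma$
whenever $2\sigma<K-s-1$. Neither $s$ nor $W$ depends on $K$, which is
arbitrary, so $u$ is smooth in $W$. This proves Theorem \ref{criterion}. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

We abbreviate $\mu(r)=\mu(r,\sqrt\Lambda)$.

\subsection{Sufficiency}

\begin{lemma}\label{hardy}
Let $\lambda$ and $\Lambda$ be bounded, continuous and elliptical, with
$\inf_{|x|\ge1}\lambda>0$. Then (\ref{koike}) implies (\ref{superlog}).
\end{lemma}

\begin{proof}
Let $r=r(\tau)=\sup\{|x|:\lambda(x)\le1/\tau\}$, with $r=0$ if the set is
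empty. Then $r\to0$ as $\tau\to\infty$. If $r>0$, the supremum is attained at a
point where $|\ln\lambda|\ge\ln\tau$. Hence $\mu(r)\ln\tau\to0$ by
(\ref{koike}).

With $\rho=|x|$, put
\begin{equation*}
d(\rho)=\tau^{-1/2}+\max\{r-\rho,0\},\qquad g=\frac1{2d}.
\end{equation*}
It suffices to consider real $\varphi\in C_c^\infty(\R^m)$. On each ray from
the origin, an integration by parts gives
\begin{equation*}
0\le\int_0^\infty(\partial_\rho\varphi+g\varphi)^2\rho^{m-1}d\rho
\le\int_0^\infty\bigl((\partial_\rho\varphi)^2+(g^2-g')\varphi^2\bigr)\rho^{m-1}d\rho,
\end{equation*}
since the boundary term and the term containing the derivative of $\rho^{m-1}$
are nonpositive. For $\rho<r$ we have $g'=2g^2$. For $\rho>r$ we have $g'=0$
and $\tau^2\lambda\ge\tau=4g^2$. In both cases
$g^2\le g'-g^2+\tau^2\lambda$, and so
\begin{equation*}
\int\frac{\varphi^2}{4d^2}\,dx\le\int\bigl(|\nabla\varphi|^2+\tau^2\lambda\varphi^2\bigr)dx .
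\end{equation*}
Therefore (\ref{superlog}) holds with
\begin{equation*}
\varepsilon(\tau)=4\sup_x d^2(1+\Lambda\ln^2\tau)
\le4(r+\tau^{-1/2})^2+4\bigl(\mu(r)+\tau^{-1/2}\sup\sqrt\Lambda\bigr)^2\ln^2\tau,
\end{equation*}
and this tends to $0$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{main}]
Suppose that $Lu$ is smooth near $(x_0,y_0)$. If $x_0\neq0$, then $L$ is
elliptic near this point and $u$ is smooth there. Otherwise we translate in $y$
so that the point is the origin, and multiply $u$ by a cutoff so that
$u\in\mathcal{E}'(\R^n)$.

Take $\chi\in C_c^\infty(\{|z|<1\})$ with $0\le\chi\le1$ and $\chi=1$ near the
origin. Replace $A$ by $\chi A+(1-\chi)\mathbb{I}_n$ and $D$ by $\chi D$. This
does not change $Lu$ near the origin. For $|x|>1$, redefine $\lambda(x)$ and
$\Lambda(x)$ to be their values at $x/|x|$. Now (\ref{lower}) and (\ref{upper})
follow from (\ref{grushin}), and (\ref{superlog}) follows from Lemma
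\ref{hardy}. Theorem \ref{criterion} shows that $u$ is smooth near the origin.
\end{proof}

\begin{remark}\label{drift}
Part (1) remains true for $L+\beta\cdot\nabla$ when $\beta$ is a smooth real
subunit vector field, that is,
$|\beta\cdot\zeta|^2\lesssim\zeta^{\tr}A\zeta$. Indeed, $\chi\beta$ is subunit
for the modified matrix. The operator $L_t$ acquires the terms
$\beta\cdot\nabla+t\beta\cdot\nabla\phi$, and
$|\beta\cdot\nabla\phi|^2\lesssim q\lesssim\Lambda$. By (\ref{first}) these
terms contribute $O(Q(w)^{1/2}N(w)^{1/2}+N(w))$ to the identity in the proof of
Lemma \ref{energy}, and nothing else changes. These are the lower order terms
proposed in the third open problem of \cite{KoSa3}.
\end{remark}

\subsection{Sharpness}

In this subsection all functions are real and (\ref{grushin}) is assumed. We
need two standard facts about nonnegative solutions.

\begin{lemma}\label{exist}
There is a cube $\Omega=(-R,R)^n$, with $R<1$, such that for each nonnegative
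$f\in C_c^\infty(\Omega)$ the equation $-Lu=f$ has a nonnegative distribution
solution in $\Omega$ with $\|u\|_{L^2(\Omega)}\le\|f\|$.
\end{lemma}

\begin{proof}
For $u\in H_0^1(\Omega)$ we have
$\|u\|^2\le4R^2\|\partial_1u\|^2\le CR^2Q(u)$. So if $R$ is small, then
$E(u)\equiv Q(u)-\int Du^2\ge\|u\|^2$. For $\epsilon>0$, the functional
$E(u)+\epsilon\|\nabla u\|^2-2\int fu$ has a unique minimizer $u_\epsilon$ in
$H_0^1(\Omega)$. It is nonnegative, since passing to $|u_\epsilon|$ does not
increase the functional. It solves $-(L+\epsilon\Delta)u_\epsilon=f$, whence
$\|u_\epsilon\|^2\le\int fu_\epsilon$ and $\|u_\epsilon\|\le\|f\|$. Let $u$ be
a weak $L^2$ limit along a sequence $\epsilon\to0$.
\end{proof}

\begin{lemma}[cf. Moser \cite{Mos}]\label{moser}
Let $u\ge0$ be smooth in $\Omega$ with $-Lu=f$, and let $g=\ln(u+c)$ for a
constant $c>0$. Then for every $\psi\in C_c^\infty(\Omega)$,
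\begin{equation*}
\int\psi^2\bigl(fe^{-g}+\tfrac12\nabla g\cdot A\nabla g\bigr)
\le2Q(\psi)+\|\psi\|^2\sup_\Omega|D| .
\end{equation*}
\end{lemma}

\begin{proof}
Multiplying the equation by $\psi^2e^{-g}$ and integrating by parts, we find
\begin{equation*}
\int\psi^2\bigl(fe^{-g}+\nabla g\cdot A\nabla g\bigr)
=2\int\psi\nabla\psi\cdot A\nabla g-\int\psi^2Due^{-g}.
\end{equation*}
Now use $0\le ue^{-g}\le1$ and the Cauchy--Schwarz inequality for the form $A$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{main}]
Suppose that $L$ is hypoelliptic, that the $\lambda_k$ are essentially
monotone, and that (\ref{koike}) fails. Then
$\mu(|x_\nu|)\,|\ln\lambda(x_\nu)|$ is bounded below by a positive constant
along some sequence $0\neq x_\nu\to0$. Suppressing the index $\nu$, write
\begin{equation*}
r=|x_\nu|,\qquad\mu=\mu(r),\qquad\kappa=\sqrt{\lambda(x_\nu)}=e^{-t}.
\end{equation*}
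Since $\mu\to0$, we have $t\to\infty$ and $1/\mu\lesssim t$. In this proof $C$
and the implied constants are independent of $\nu$ and of the number $\delta$
introduced below.

\emph{Choice of two directions.} Choose indices $j,k>m$ and a point $x^*$ with
\begin{equation*}
\lambda_j(x_\nu)=\kappa^2,\qquad\mu=\ell\sqrt{\lambda_k(x^*)},\qquad\ell=r-|x^*|>0 .
\end{equation*}
After passing to a subsequence, $j$ and $k$ are fixed. Note that
$1/\ell\lesssim1/\mu\lesssim t$. By monotonicity,
\begin{equation}\label{annulus}
\lambda_j(x)\lesssim\kappa^2\quad\text{and}\quad\lambda_k(x)\gtrsim(\mu/\ell)^2
\qquad\text{for }r-\ell\le|x|\le r .
\end{equation}
Thus $j\ne k$, for otherwise $1/t\lesssim\mu\lesssim e^{-t}$.

Fix $0<\delta<R/10$, and take $\nu$ so large that $r,\kappa<\delta$. Let
$B\subset\R^m$ be a ball of radius $\ell/4$ whose double lies in the annulus in
(\ref{annulus}). Define
\begin{gather*}
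S=\{z:x\in B,\ |z_j|<\kappa,\ |z_i|<\delta\text{ for all }i>m,\ i\neq j\},\\
S'=S+4\delta\mathbf{e}_k,\qquad T=\bigcup_{0\le\sigma\le4\delta}(S+\sigma\mathbf{e}_k).
\end{gather*}
The concentric doubles $2S'$ and $2T$ lie in $\Omega$, and $|T|=3|S|$. Choose
$f\in C_c^\infty(2S')$ with $0\le f\le1$ and $f=1$ on $S'$. The solution $u$
from Lemma \ref{exist} is smooth by hypoellipticity, and
$\|u\|_{L^2(\Omega)}\lesssim\kappa^{1/2}$. Let $g=\ln(u+\kappa^{1/2})$, and let
$g_S$ and $g_{S'}$ be its averages over $S$ and $S'$.

\emph{An upper bound on $S$.} We have $Lu=0$ in
$U=\Omega\cap\{z_k<2\delta\}$. The solutions of this equation in $L^2(U)$ form
a closed subspace, and they are all smooth. By the closed graph theorem,
restriction maps this subspace boundedly into $C([-\delta,\delta]^n)$. As
$S\subset[-\delta,\delta]^n$, there is a constant $C_\delta$ independent of
$\nu$ such that
\begin{equation}\label{gupper}
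g_S\le-\tfrac12t+C_\delta .
\end{equation}

\emph{A lower bound on $S$.} Take $\psi\in C_c^\infty(2T)$ with $0\le\psi\le1$
and $\psi=1$ on $T$, satisfying $|\partial_j\psi|\lesssim1/\kappa$ and
$|\partial_i\psi|\lesssim1/\ell$ for $i\ne j$. This is possible because
$\ell<\delta$. By (\ref{grushin}) and (\ref{annulus}) we have
$Q(\psi)+\|\psi\|^2\lesssim\ell^{-2}|S|$, and also
$\nabla g\cdot A\nabla g\gtrsim(\mu/\ell)^2(\partial_kg)^2$ on $T$. Lemma
\ref{moser} therefore gives
\begin{equation*}
\frac1{|S|}\int_{S'}e^{-g}\lesssim\frac1{\ell^2}\lesssim t^2,\qquad
\frac1{|S|}\int_T(\partial_kg)^2\lesssim\frac1{\mu^2}\lesssim t^2 .
\end{equation*}
The first estimate and Jensen's inequality show that $g_{S'}\ge-\ln(Ct^2)$. The
second and the Cauchy--Schwarz inequality show that
\begin{equation*}
g_{S'}-g_S=\int_0^{4\delta}\frac1{|S|}\int_{S+\sigma\mathbf{e}_k}\partial_kg\,dz\,d\sigma
\le C\delta t .
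\end{equation*}
Combining these two bounds with (\ref{gupper}), we arrive at
\begin{equation*}
\tfrac12t\le C\delta t+\ln(Ct^2)+C_\delta .
\end{equation*}
Divide by $t$ and let $\nu\to\infty$. The result is $\frac12\le C\delta$, which
is false for small $\delta$.
\end{proof}

\section{Open problems}

\subsection{First problem}

The first open problem in \cite{KoSa3} asks whether (\ref{koike}) is necessary
when $A$ has no block structure. Part (2) of Theorem \ref{main} answers this
affirmatively for essentially monotone $\lambda_k$. Some hypothesis of this
kind is needed. Let $f(x)=e^{-1/x}$ for $x>0$, and $f(x)=\exp(-e^{1/x^2})$ for
$x<0$. Then $\partial_x^2+f(x)^2\partial_y^2$ is hypoelliptic by Fedi\u{\i}'s
theorem, although $\mu(r,f)\,|\ln f(-r)|\to\infty$ as $r\to0^+$.

\begin{problem}
Characterize hypoellipticity under (\ref{grushin}) when the $\lambda_k$ are not
essentially monotone.
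\end{problem}

\subsection{Second problem}

We used ellipticity in the $x$ variables in Lemmas \ref{coercive} and
\ref{energy}. Consequently our argument does not settle the second open problem
of \cite{KoSa3}, which concerns the block operators of \cite{KoRi}.

\begin{problem}
Is there a version of Theorem \ref{criterion} in which the block acting in $x$
is only subelliptic, and which includes the operators of \cite{KoRi}?
\end{problem}

\end{document}
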